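\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Deciding finite local complexity for polyhedral substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Danzer, and Frank and Robinson, showed that finite local complexity of a
substitution tiling can often be proved or refuted by arithmetic means. Their
tests rely on Galois conjugates of the expansion that lie inside or outside the
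unit circle, and leave open the case of a conjugate on the circle. We treat this
case by averaging over the region in which two tiles meet. As a result, finite
local complexity is decidable for primitive polyhedral substitutions with
algebraic data: up to translation in every dimension, and up to rigid motion in
the plane.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of substitution tilings rests on the hypothesis of {\em finite
local complexity} (FLC), that two tiles meet in only finitely many ways. It is
assumed in the inverse limit description of the tiling space (\cite{ap}), in the
spectral theory of \cite{sol}, and in the construction of matching rules in
\cite{ver}. It can fail for simple rules on rectangles (\cite{ken}, \cite{fr}),
because the tiles on the two sides of a line may be shifted against each other in
ever new ways as the rule is iterated. Whether this happens depends on the
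expansion, on the combinatorics of the rule and on the sizes of the tiles (see
\cite[\S 7]{frank}). If a substitution has FLC, one can confirm this by listing
the two-tile patches in supertiles of successive levels until some level brings
nothing new. If it does not, the listing never ends (compare
\cite[\S 1.8]{bandt}). The question is whether FLC can be decided from the rule.
For the set of all tilings by a given collection of shapes, the corresponding
problem is undecidable (\cite{hlv}).

The known tests are arithmetic. Danzer (\cite{dan}) gave an inequality which, if
it holds after finitely many steps, rules out FLC for a planar substitution with
non-Pisot expansion. Frank and Robinson (\cite{fr}) proved that a planar
substitution with Pisot expansion has FLC, under convexity and commensurability
assumptions; for integer expansions see \cite{fre} and \cite{fg}. Under
substitution, the offset between two neighboring tiles is multiplied by the
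expansion and then corrected by one of finitely many vectors. A Galois conjugate
of the offset is therefore trapped if the corresponding conjugate of the expansion
lies inside the unit circle, and escapes, once it is large, if it lies outside.
Neither argument applies on the circle, as for a Salem expansion. There, following
a single misfit amounts to asking whether a generalized $\beta$-expansion is
eventually periodic, as in the conjecture of Schmidt (\cite{sch}). As far as we
know, no decision procedure has been available, even for rectangles in the plane.

We show below that FLC up to translation is decidable for primitive polyhedral
substitutions with algebraic data, in every dimension, and that FLC up to rigid
motion is decidable in the plane. The tiles need not be convex, and there is no
condition on the conjugates of the expansion. Instead of following one point, we
average over the whole region in which two tiles touch. If FLC holds, these
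regions are the states of a finite Markov chain. We do not know the size of the
chain, but we do know that its eigenvalues of modulus one are roots of unity,
and no conjugate of the expansion is a root of unity. This gives a formula for the
troublesome conjugates of an offset as a difference of two terms, each of which
can be bounded by looking at one of the two tiles alone.

\section{Notation and Terminology}

Fix $d \geq 2$. A {\em polyhedron} is a finite nonempty union of $d$-simplices in
$\R^d$. {\em Area} means $(d-1)$-dimensional measure, and the area of $E$ is
written $|E|$. We work in either of two settings. In the {\em self-affine}
setting, $G$ is the group of translations of $\R^d$ and $Q$ is a linear map all of
whose eigenvalues have modulus greater than 1. In the {\em self-similar} setting,
$G$ is the group of all isometries of $\R^d$ and $Q = \lambda I$ with
$\lambda > 1$.

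Let $P_1, \ldots, P_m$ be polyhedra, the {\em prototiles}. A {\em tile} is a
triple $t = (i, R, a)$ for which the map $x \mapsto Rx + a$ belongs to $G$; we
also write $t$ for the set $RP_i + a$, and $P_i$ for $(i, I, 0)$. The tile has
{\em label} $i$, {\em type} $(i, R)$ and {\em position} $a(t) := a$. A {\em
substitution} $\sigma$ assigns to each $P_j$ a finite set $\sigma(P_j)$ of tiles
with disjoint interiors and union $QP_j$. It extends to all tiles by
$$\sigma(j, R, a) := \{(i, RR', Qa + Ra') : (i, R', a') \in \sigma(P_j)\},$$
so that $\sigma(gt) = (QgQ^{-1})\sigma(t)$ for $g \in G$. The tiles
$u \in \sigma(t)$ are the {\em children} of $t$, and the vectors $a(u) - Qa(t)$
are the {\em digits} of $t$. The digits depend only on the type of $t$. The sets
of tiles $\sigma^n(P_j)$ are the {\em supertiles of level $n$}.

The substitution is {\em primitive} if, for some $n$, every supertile of level $n$
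contains tiles with every label. It is {\em algebraic} if the vertices of the
simplices making up the prototiles, the matrix $Q$, and the $R'$ and $a'$
occurring in the $\sigma(P_j)$ all have algebraic entries. {\em Throughout,
$\sigma$ is primitive and algebraic.} An object is {\em computable} if an
algorithm produces it from these data. We use freely that arithmetic with
algebraic numbers, and hence the elementary operations on our polyhedra, can be
carried out exactly.

An {\em adjacency} is an ordered pair of distinct tiles of a supertile that
intersect. We say that $\sigma$ has {\em FLC} if the adjacencies fall into
finitely many $G$-orbits. The orbit of $(gP_i, g'P_j)$ is specified by the triple
$(i, j, g^{-1}g')$.

A {\em wall} of a tile is a hyperplane spanned by a facet of one of its simplices.
The boundary of a tile lies in the union of its walls. Choose positive rational
numbers $D$, $r$ and $L$ such that each prototile has diameter at most $D$,
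contains a ball of radius $r$, and has at most $L/2$ walls.

The symbol $\Pi$ denotes a co-oriented affine hyperplane, $\Pi^-$ and $\Pi^+$ are
the closed half-spaces behind it and in front of it, and $\overline{\Pi}$ is $\Pi$
with the opposite co-orientation. Suppose that $x \in \Pi$ lies on no wall of $t$
other than $\Pi$; this is true of almost every $x \in \Pi$. Then
\begin{equation} \label{local}
\textrm{near $x$, the tile $t$ coincides with $\emptyset$, $\Pi^-$, $\Pi^+$ or
$\R^d$,}
\end{equation}
since the same holds for each of its simplices.

Let $F(t, \Pi)$ be the set of $x \in \Pi$ near which $t$ coincides with $\Pi^-$.
If this set is nonempty, $s = (t, \Pi)$ is a {\em side} of $t$. A tile has at most
$L$ sides. The set $F(s)$ is open in $\Pi$, and by (\ref{local}) its boundary in
$\Pi$ lies in at most $L$ affine subspaces of dimension $d - 2$. A {\em child} of
$s$ is a side $(u, Q\Pi)$, with $u \in \sigma(t)$, for which $F(u, Q\Pi)$ meets
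$QF(s)$. If $t$ is not convex, $F(u, Q\Pi)$ may stick out of $QF(s)$.

By (\ref{local}), for almost every $x \in F(s)$ and every $n \geq 0$ there is
exactly one tile $t_n(x) \in \sigma^n(t)$ with $Q^n x \in F(t_n(x), Q^n\Pi)$.
Each of the sides $s_n(x) := (t_n(x), Q^n\Pi)$ is a child of the preceding one.
The {\em digits of $x$} are
$$e_n(x) := a(t_n(x)) - Qa(t_{n-1}(x)), \qquad n \geq 1.$$

Let $\cS$ be the smallest set of translation classes of sides that contains the
sides of the tiles of each $\sigma(P_j)$ and is closed under passing to children.
We call $\sigma$ {\em tame} if $\cS$ is finite. In that case $\cS$ is computable:
one adds children until no new class appears.

\section{Contacts and their offsets}

Tameness is automatic in the cases of most interest.

\begin{lemma} \label{tame}
Every self-affine substitution is tame, as is every self-similar substitution with
$d = 2$. In both settings, $Q$ is diagonalizable over $\C$.
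\end{lemma}

Proof: In the self-affine setting there are only finitely many sides up to
translation. In the self-similar setting a side and its children have the same
unit normal, so finitely many normals occur in $\cS$. If a tile of type $(i, R)$
has a side in $\cS$, then $R$ takes the normal of a side of $P_i$ to one of these
vectors. When $d = 2$, this leaves finitely many possibilities for $R$.

The last claim needs proof only in the self-affine setting. Every side has a
child, so $Q$ permutes the finitely many linear hyperplanes parallel to sides of
prototiles. Their normals are thus eigenvectors of a power of the transpose of
$Q$. They span $\R^d$, since a bounded polyhedron cannot have all its sides
parallel to one line. Hence a power of $Q$ is diagonalizable, and so is the
invertible matrix $Q$. \qed

\

Until the end of the proof of Theorem \ref{main}$'$, $\sigma$ is assumed to be
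tame. A {\em contact} is a triple $c = (t, t', \Pi)$ in which $t$ and $t'$ are
tiles with disjoint interiors and the {\em region}
$$E(c) := F(t, \Pi) \cap F(t', \overline{\Pi})$$
is nonempty. Its {\em sides} are $(t, \Pi)$ and $(t', \overline{\Pi})$, and its
{\em offset} is $v(c) := a(t') - a(t)$. Its {\em children} are the contacts
$(u, u', Q\Pi)$ with $u \in \sigma(t)$ and $u' \in \sigma(t')$. A {\em seed} is a
contact between two tiles of the same $\sigma(P_j)$. Let $\cC$ be the smallest set
of translation classes of contacts that contains the seeds and is closed under
passing to children. We use the same letter for a side or contact and for its
class.

\begin{example} \label{salem} A Salem substitution on four rectangles:
\end{example}
Let $\vp(1) = 12$, $\vp(2) = 14$, $\vp(3) = 2$, $\vp(4) = 3$ (\cite{hz}). The
expansion of $\vp$ is the root $\lambda = 1.722\ldots$ of
$x^4 - x^3 - x^2 - x + 1$, whose other conjugates are $1/\lambda$ and two numbers
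of modulus one. The natural tile lengths are
$$(l_1, l_2, l_3, l_4) = (\lambda^3 - 1, \lambda^2, \lambda, 1).$$
We stack rows, as in \cite{fs}. Let $P_i = [0, l_i] \times [0, 1]$ and
$Q = \mathrm{diag}(\lambda, 3)$. Let $\sigma(P_i)$ have three rows, of which the
lower two spell $\vp(i)$ and the top one spells $\vp(i)$ backwards. For each $i$
there is a seed consisting of one copy of $P_i$ directly above another. Its $n$th
generation descendants are the overlaps between $\vp^n(i)$ and the reverse of
$\vp^n(i)$. \qed

\begin{lemma} \label{contacts}
(a) The regions of the children of a contact $c$ partition $QE(c)$, up to a set of
area zero.

(b) Both sides of each member of $\cC$ are in $\cS$.

(c) Every contact in a supertile is $G$-equivalent to a member of $\cC$.

(d) If $\sigma$ has FLC, then $\cC$ is finite.
\end{lemma}

Proof: Suppose that $t$ and $t'$ have disjoint interiors and that $(u, u', Q\Pi)$
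is a contact with $u \in \sigma(t)$, $u' \in \sigma(t')$. Near a point of its
region, $Qt$ contains $Q\Pi^-$ and $Qt'$ contains $Q\Pi^+$. As $Qt$ and $Qt'$ are
the closures of disjoint open sets, both inclusions are equalities near that
point. So $(t, t', \Pi)$ is a contact and
$E(u, u', Q\Pi) \subseteq QE(t, t', \Pi)$.

It follows that the sides of a child of $c$ are children of the sides of $c$,
which gives (b). The regions of distinct children are disjoint. For almost every
$x \in E(c)$, the tiles $t_1(x)$ and $t'_1(x)$ determined by the two sides form a
child whose region contains $Qx$. This gives (a).

Part (c) follows by induction on the level. If the two tiles of a contact have the
same parent, the contact is equivalent to a seed. Otherwise, by the first
paragraph, it is a child of a contact of the preceding level.

The tiles of a member of $\cC$ form an adjacency, up to translation. The
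translation class of an adjacency is determined by its $G$-orbit and the type of
its first tile, and by (b) only finitely many types occur. There are at most $L$
choices for $\Pi$, so (d) holds. \qed

\

Our estimates will apply to contacts whose regions are not too small, so we check
that these control all adjacencies. Define
$$N_0 := \lceil (2D/r)^d \rceil, \qquad \eta := \frac{(r/d)^{d-1}}{L N_0^2},$$
and call a contact $c$ {\em thick} if $|E(c)| \geq \eta$.

\begin{lemma} \label{chain}
If $\cC$ has at most $N_1$ thick members, then there are at most
$(N_1 + 1)^{N_0}$ orbits of adjacencies.
\end{lemma}

Proof: Let $(t, t')$ be an adjacency in $\sigma^k(P_j)$, and let
$x_0 \in t \cap t'$. By primitivity there is an $n$ such that every supertile of
level $n$ contains a $G$-copy of $\sigma^k(P_j)$. The sets $Q^l P_1$, $l \geq n$,
are tiled by copies of supertiles of level $n$ and contain arbitrarily large
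balls. Replacing $(t, t')$ by an equivalent adjacency, we may therefore assume
that it lies in a supertile covering the closed ball $B$ of radius $D$ about
$x_0$. Let $\cP$ be the set of tiles of this supertile that meet $B$. They lie
within $2D$ of $x_0$, so comparing volumes shows that there are at most $N_0$ of
them.

Let $\cP_0 \subseteq \cP$ consist of $t$ and the tiles that can be reached from
$t$ by a chain of thick contacts in $\cP$. Suppose that $t' \notin \cP_0$. Take
balls of radius $r$ in $t$ and $t'$, with centers $y$ and $y'$. Let $Y$ be a
$(d-1)$-cube of side $r/d$ centered at $y$ and perpendicular to $y' - y$. For
$x \in Y$, the segment from $x$ to $x + y' - y$ lies in $B$ and joins the interior
of $t$ to the interior of $t'$. For almost every $x$, it lies in no wall of a tile
of $\cP$ and misses all intersections of distinct walls. By (\ref{local}), it then
passes through the region of a contact between a tile of $\cP_0$ and a tile of
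$\cP \setminus \cP_0$. Orthogonal projection does not increase area, so these
regions have total area at least $(r/d)^{d-1}$. There are at most $L N_0^2$ of
them. Hence one of these contacts is thick, contradicting the definition of
$\cP_0$.

Thus $t$ is joined to $t'$ by a chain of fewer than $N_0$ thick contacts. By Lemma
\ref{contacts}(c), there are at most $N_1$ possibilities for the orbit of each
link. The relative motions $g^{-1}g'$ multiply along the chain, so the orbits of
the links determine the orbit of $(t, t')$. \qed

\

We turn to the arithmetic of the offsets. Let $K \subset \C$ be the number field
generated by the data of $\sigma$ and the eigenvalues of $Q$. Let
$\cD \subset K^d$ be the finite set of digits of the prototiles and of the tiles
having a side in $\cS$. A seed has offset $e' - e$, and a child of $c \in \cC$ has
offset
\begin{equation} \label{step}
Qv(c) + e' - e,
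\end{equation}
where in each case $e, e' \in \cD$.

By Lemma \ref{tame}, there is a basis $f_1, \ldots, f_d$ of linear forms on $K^d$
with $f_j \circ Q = \mu_j f_j$. Choose a positive integer $q$ such that
$qf_j(e)$ is an algebraic integer for all $j$ and all $e \in \cD$. In the next
three statements, $(f, \mu)$ is any one of the pairs $(f_j, \mu_j)$, and
$\iota : K \rightarrow \C$ is any field embedding. We write
$$f^* := \iota \circ f, \qquad \zeta := \iota(\mu), \qquad
\Delta := \max_{e \in \cD} |f^*(e)|.$$
Since $|\mu| > 1$, {\em $\zeta$ is not a root of unity}. The following lemma is
the familiar trapping and escape argument (compare \cite{dan} and
\cite[Theorem 3.1]{fr}).

\begin{lemma} \label{easy}
Suppose that $\cC$ is finite, and let $c \in \cC$. Then

(a) $qf(v(c))$ is an algebraic integer;

(b) if $|\zeta| \neq 1$, then $|f^*(v(c))| \leq 2\Delta / \big| |\zeta| - 1 \big|$.
\end{lemma}

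Proof: Let $|\cdot|_w$ be a non-archimedean absolute value on $K$. If
$|\mu|_w \leq 1$, then $|qf(v(c))|_w \leq 1$ by induction from (\ref{step}). If
$|\mu|_w > 1$, choose $c \in \cC$ maximizing $|qf(v(c))|_w$. Were the maximum
greater than 1, any child of $c$ would give a larger value. This proves (a).

If $|\zeta| < 1$, then (b) follows by induction from (\ref{step}). If
$|\zeta| > 1$, let $M$ be the supremum of $|f^*(v(c))|$ over $\cC$. Every contact
has a child, so $M \geq |\zeta| M - 2\Delta$. As $M$ is finite, (b) follows. \qed

\

Now suppose that $|\zeta| = 1$. For $s \in \cS$, almost every $x \in F(s)$, and
$|z| < 1$, define
$$A_s(x, z) := \sum_{n \geq 1} z^n f^*(e_n(x)).$$
We will let $z$ tend to $1/\zeta$, where the series need not converge. (For
one-dimensional substitutions, digit sums of this kind are studied by means of
Markov chains in \cite{bbh}.)

In dimension one, Barge and Diamond (\cite{bd}) treat the transitions between
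tiles separately from the tiles, and use the fact that substitution eventually
permutes them, so that their nonzero eigenvalues are roots of unity. In the next
proof a stochastic matrix takes the place of the permutation.

\begin{prop} \label{formula}
Suppose that $|\zeta| = 1$ and that $\cC$ is finite. If $c \in \cC$ has sides
$s = (t, \Pi)$ and $s' = (t', \overline{\Pi})$, then
\begin{equation} \label{mean}
f^*(v(c)) = \lim_{\rho \uparrow 1} \frac{1}{|E(c)|} \int_{E(c)}
\big( A_s(x, \rho/\zeta) - A_{s'}(x, \rho/\zeta) \big) \, dx.
\end{equation}
\end{prop}

Proof: For almost every $x \in E(c)$, let $e_n(x)$ and $e'_n(x)$ be the digits of
$x$ for $s$ and $s'$, and let $v_n(x)$ be the offset of the contact
$(t_n(x), t'_n(x), Q^n\Pi)$. By (\ref{step}),
$$\zeta^{-n} f^*(v_n(x)) = f^*(v(c)) +
\sum_{k=1}^n \zeta^{-k} \big( f^*(e'_k(x)) - f^*(e_k(x)) \big).$$
Let $0 < \rho < 1$ and $z = \rho/\zeta$. Multiplying by $(1 - \rho)\rho^n$ and
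summing over $n \geq 0$ gives
\begin{equation} \label{abel}
(1 - \rho) \sum_{n \geq 0} z^n f^*(v_n(x)) =
f^*(v(c)) + A_{s'}(x, z) - A_s(x, z).
\end{equation}

For $c_1, c_2 \in \cC$, let $W_{c_1 c_2}$ be the proportion of the area of
$QE(c_1)$ occupied by the regions of children of class $c_2$. By Lemma
\ref{contacts}(a), $W$ is a stochastic matrix. Let $y$ be the vector with entries
$f^*(v(c_1))$, $c_1 \in \cC$. Since $Q$ multiplies area in a given hyperplane by a
constant, the mean of $f^*(v_n(x))$ over $E(c)$ is $(W^n y)_c$. The mean of the
left side of (\ref{abel}) is therefore
$$(1 - \rho) \big( (I - zW)^{-1} y \big)_c .$$

We claim that $\zeta$ is not an eigenvalue of $W$. Suppose that $Wu = \zeta u$
with $u \neq 0$, and choose $c_1$ with $|u_{c_1}|$ maximal. Then
$u_{c_2} = \zeta u_{c_1}$ for every child $c_2$ of $c_1$. Passing to children
until a class repeats, we find that $\zeta$ is a root of unity, which is false.
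Hence $(I - zW)^{-1}$ stays bounded as $\rho \uparrow 1$, and the mean of the left
side of (\ref{abel}) tends to 0. \qed

\

The matrix $W$ has disappeared from (\ref{mean}). We now bound the two terms on
the right using only $\cS$, without assuming that $\cC$ is finite.

\begin{prop} \label{bound}
Suppose that $|\zeta| = 1$. There is a computable number $H$ such that, for every
$c \in \cC$ and each side $s$ of $c$,
$$\limsup_{\rho \uparrow 1} \Big| \int_{E(c)} A_s(x, \rho/\zeta) \, dx \Big|
\leq H.$$
\end{prop}

Proof: Let $z = \rho/\zeta$ with $0 < \rho < 1$. For $s \in \cS$, let $\alpha_s$
be the mean of $A_s(\cdot, z)$ over $F(s)$, and put
$M = M(\rho) := \max_{s \in \cS} |\alpha_s|$. We first bound the integral in terms
of $M$, and then bound $M$.

Let $s = (t, \Pi) \in \cS$, and let $E$ be either $F(s)$ or the region of a
contact with side $s$. The boundary of $E$ in $\Pi$ lies in at most $2L$ affine
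subspaces of dimension $d - 2$. For almost every $x \in E$, the set
$$F_n(x) := Q^{-n} F(s_n(x)) \subseteq \Pi$$
contains $x$ and has diameter at most $D\|Q^{-n}\|$. Let $\tau(x)$ be the least
$n \geq 1$ with $F_n(x) \subseteq E$, or $\infty$ if there is none. If
$\tau(x) > n \geq 1$, then $x$ is within $D\|Q^{-n}\|$ of the boundary of $E$.
Since $E$ has diameter at most $D$,
$$|\{x \in E : \tau(x) > n\}| \leq 4LD^{d-1}\|Q^{-n}\|,$$
and this also holds for $n = 0$. Hence $\int_E \tau \leq T$, where $T$ is a
computable upper bound for $4LD^{d-1} \sum_{n \geq 0} \|Q^{-n}\|$.

Call the sets $F_{\tau(x)}(x)$ the {\em cells} of $E$. If $C = F_n(x)$ is a cell,
with $n = \tau(x)$, then almost every $y \in C$ has $t_n(y) = t_n(x)$, by the
uniqueness of $t_n(y)$. Such a $y$ has $t_k(y) = t_k(x)$ for all $k \leq n$, so
$\tau(y) = n$. The cells therefore partition $E$ up to area zero, and on a cell
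$C$ the level $n_C := \tau(y)$ and the side $s_C := s_{n_C}(y)$ are almost
everywhere constant. We have $Q^{n_C} C = F(s_C)$ and, for almost every $y \in C$,
$$A_s(y, z) = \sum_{k=1}^{n_C} z^k f^*(e_k(y)) + z^{n_C} A_{s_C}(Q^{n_C} y, z).$$
Integrating and summing over the cells, we obtain
\begin{equation} \label{renewal}
\Big| \int_E A_s(x, z) \, dx - \sum_C |C| \, z^{n_C} \alpha_{s_C} \Big|
\leq \Delta T.
\end{equation}
In particular, $|\int_E A_s(x, z) \, dx| \leq \Delta T + D^{d-1} M$.

To bound $M$, take $E = F(s)$. For each $s = (t, \Pi) \in \cS$ select one cell
$C(s)$ of $F(s)$. This can be done by searching for the least $n \geq 1$ for which
some $u \in \sigma^n(t)$ has $\emptyset \neq F(u, Q^n\Pi) \subseteq Q^n F(s)$. Let
$S$ be the number of elements of $\cS$, and put
$$p := \min_s \frac{|C(s)|}{|F(s)|}, \qquad h := \max_s n_{C(s)}, \qquad
b := \max_s \frac{\Delta T}{|F(s)|}.$$
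These numbers are computable and do not depend on $\rho$.

Choose $s^0 \in \cS$ and $\xi$ of modulus one with $\xi \alpha_{s^0} = M$. Set
$n_0 := 0$, and define
$$s^{j+1} := s_{C(s^j)}, \qquad n_{j+1} := n_j + n_{C(s^j)}, \qquad
\delta_j := M - \mathrm{Re}(\xi z^{n_j} \alpha_{s^j}).$$
Then $\delta_0 = 0$ and $\delta_j \geq 0$. Apply (\ref{renewal}) to $F(s^j)$,
multiply by $\xi z^{n_j} / |F(s^j)|$, and take real parts. The weights
$|C| / |F(s^j)|$ sum to 1. Each is multiplied by a number with real part at most
$M$, and for the selected cell this real part is $M - \delta_{j+1}$. Thus
$$M - \delta_j \leq b + M - p \, \delta_{j+1}.$$
So $\delta_{j+1} \leq (\delta_j + b)/p$, and $\delta_j \leq bSp^{-S}$ for
$j \leq S$. There are $0 \leq i < j \leq S$ for which $s^i$ and $s^j$ are the same
element of $\cS$. With $k := n_j - n_i$ we have $1 \leq k \leq Sh$ and
$$2M - \delta_i - \delta_j =
\mathrm{Re} \big( \xi z^{n_i} (1 + z^k) \alpha_{s^i} \big) \leq |1 + z^k| \, M.$$
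Hence $(2 - |1 + z^k|) M \leq 2bSp^{-S}$. As $\zeta$ is not a root of unity, the
computable number
$$\gamma := \min_{1 \leq k \leq Sh} \big( 2 - |1 + \zeta^{-k}| \big)$$
is positive, and $\limsup_{\rho \uparrow 1} M(\rho) \leq 2bSp^{-S}/\gamma$. We may
take
$$H := \Delta T + 2D^{d-1} bSp^{-S}/\gamma.$$
\qed

\

We can now decide FLC.

\begin{theorem} \label{main}
From a primitive, algebraic, tame substitution $\sigma$ one can compute an integer
$N$ such that the number of orbits of adjacencies is either infinite or at most
$N$. Consequently FLC is decidable for these substitutions. In particular, it is
decidable for primitive algebraic substitutions that are self-affine, in any
dimension, or self-similar, in the plane.
\end{theorem}

Proof: Suppose that $\sigma$ has FLC, so that $\cC$ is finite by Lemma
\ref{contacts}(d). Let $c \in \cC$ be thick, and fix $j$. By Lemma \ref{easy}(a),
$qf_j(v(c))$ is an algebraic integer of $K$. For an embedding with
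$|\iota(\mu_j)| \neq 1$, Lemma \ref{easy}(b) bounds $|\iota(f_j(v(c)))|$. For an
embedding with $|\iota(\mu_j)| = 1$, Propositions \ref{formula} and \ref{bound}
give
$$|\iota(f_j(v(c)))| \leq 2H/\eta.$$
All these bounds are computed without knowing whether $\sigma$ has FLC. They bound
the integer coefficients of the characteristic polynomial of $qf_j(v(c))$ over
$\Q$, and so leave a computably bounded number of possibilities for $f_j(v(c))$.
The $d$ numbers $f_j(v(c))$ determine $v(c)$, and a member of $\cC$ is determined
by its offset and the classes of its sides. We thus obtain a computable bound
$N_1$ for the number of thick members of $\cC$. By Lemma \ref{chain}, we may take
$N := (N_1 + 1)^{N_0}$.

Let $\cN_n$ be the set of orbits of adjacencies in supertiles of level at most
$n$. These sets are computable and increase with $n$. The tiles of an adjacency
have parents that are equal or intersect. So $\cN_{n+1}$ consists of $\cN_1$ and
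the orbits of intersecting pairs $(u, u')$ with $u \in \sigma(t)$,
$u' \in \sigma(t')$ and $(t, t')$ representing a member of $\cN_n$. It follows
that once $\cN_{n+1} = \cN_n$, the sequence is constant. Therefore $\sigma$ has
FLC if and only if $\cN_{N+1} = \cN_N$. The last assertion follows from Lemma
\ref{tame}. \qed

\

Note: We make no claim that $N$ is of reasonable size. The theorem does not cover
tiles with fractal boundaries, or FLC up to rigid motion for substitutions that
are not tame (which can occur only for $d \geq 3$). We do not know whether FLC is
decidable in those cases.

For hand calculation it is better to use the conditions behind the bound than the
bound itself. They form a complete list of obstructions, so that a failure of FLC
is always witnessed by a single contact.

\

\noindent {\bf Theorem \ref{main}$'$.} {\em A primitive, algebraic, tame
substitution has FLC if and only if, for each $f_j$ and each embedding $\iota$,
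every $c \in \cC$ satisfies conditions (a) and (b) of Lemma \ref{easy} and, when
$|\zeta| = 1$, equation (\ref{mean}).}

\

Proof: Necessity has been shown. The count of the thick members of $\cC$ in the
proof of Theorem \ref{main} uses only these conditions and Proposition
\ref{bound}. Sufficiency then follows from Lemma \ref{chain}. \qed

\

If patches are counted up to translation, no tameness assumption is needed in
either setting.

\begin{corollary}
Given a primitive algebraic substitution, in any dimension, one can decide whether
the tiles and adjacencies of its supertiles fall into finitely many translation
classes.
\end{corollary}

Proof: Only the self-similar setting remains. Let $\Gamma_{ji}$ be the set of $R$
for which the type $(i, R)$ occurs in some $\sigma^n(P_j)$. These sets are
nonempty and $\Gamma_{jk} \Gamma_{ki} \subseteq \Gamma_{ji}$, so $\Gamma_{ji}$
injects into $\Gamma_{jj}$. If $\Gamma_{jj}$ is finite, it is a finite subgroup of
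$GL_d(K)$, hence of $GL_l(\Q)$ with $l = d[K : \Q]$. By Minkowski's theorem, such
a group embeds in $GL_l(\Z/3\Z)$. So we can decide whether finitely many types
occur, by generating the sets $\Gamma_{ji}$ level by level until they stop growing
or one of them has more than $3^{l^2}$ elements. If infinitely many types occur,
the answer is no. Otherwise $\sigma$ is tame, each orbit of adjacencies contains
finitely many translation classes of adjacencies, and Theorem \ref{main} applies.
\qed

\begin{example} The Salem substitution on four rectangles: \end{example}
Let $\sigma$ be as in Example \ref{salem}, with $K = \Q(\lambda)$ and with
$f_1, f_2$ the coordinate functions. The eigenvalues of $Q$ are algebraic
integers, $f_1(v(c))$ is bounded as a real number, and
$f_2(v(c)) \in \{0, \pm 1\}$. The proof of Lemma \ref{easy} shows that every
$c \in \cC$ satisfies (a) and (b). Thus the escape argument never finds an
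obstruction, and only (\ref{mean}) is in question.

Take $f = f_1$, and let $\iota$ send $\lambda$ to a conjugate $\zeta$ of modulus
one. Let $m_i(z)$ and $m'_i(z)$ be the integrals of $A_s(\cdot, z)$ over the lower
and upper sides of $P_i$, respectively. The lower side of $P_2$ is subdivided as
$14$ and the upper side as $41$, so
$$\lambda m_2 = z \big( m_1 + m_4 + l_4 \, \iota(l_1) \big), \qquad
\lambda m'_2 = z \big( m'_1 + m'_4 + l_1 \, \iota(l_4) \big).$$
If $\sigma$ had FLC, then (\ref{mean}), applied to the seeds described in Example
\ref{salem}, would give $m_i - m'_i \rightarrow 0$ for every $i$ as
$z = \rho/\zeta \rightarrow 1/\zeta$. Subtracting the two equations would then
give $l_4 \, \iota(l_1) = l_1 \, \iota(l_4)$, that is, $\zeta^3 = \lambda^3$. So
$\sigma$ does not have FLC.

\begin{example} A Salem substitution with FLC: \end{example}
Keep $\vp$, $\lambda$ and the $P_i$, add the prototiles
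$P'_i = [0, \lambda l_i] \times [0, 1]$, and let $Q = \mathrm{diag}(\lambda, 2)$.
Let $\sigma(P_i)$ consist of an unprimed row spelling $\vp(i)$ below the single
tile $P'_i$. Let $\sigma(P'_i)$ consist of an unprimed row spelling $\vp^2(i)$
below a primed row spelling $\vp(i)$. In a supertile of positive level the rows
alternate between $\vp(w)$, unprimed, and $w$, primed, for a single word $w$. Each
tile $P'_i$ spans exactly one block $\vp(i)$ of each neighboring row, so $\sigma$
has FLC, although its tiles do not meet edge to edge. Both answers therefore occur
for rules with misfits and the same Salem expansion along the rows.

\end{document}
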